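\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{conclusion}{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{notations}{Notations}

\newcommand{\B}{\mathfrak B}
\newcommand{\cont}{\mathfrak c}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}

\title{The spectrum of rigid $\aleph_\epsilon$-saturated models of superstable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the singular cardinals hypothesis, the classes of cardinals in which a countable superstable theory has a rigid $\aleph_\epsilon$-saturated model are, above $\beth_3$, exactly the $\Sigma^1_2$ classes. In ZFC the same holds on the cardinals $\lambda$ such that $\mu^{\aleph_0}\le\lambda$ for all $\mu<\lambda$, and the existence of such a model for an $\omega$-stable theory is as hard as satisfiability in second order logic.
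\end{abstract}

\section{Introduction}

According to a conjecture of Ehrenfeucht, the powers of the rigid models of a first order theory should form a simple class. Shelah [Sh-56] showed that essentially any $\Sigma^1_2$ class can occur. His theorem allows arbitrary theories and arbitrary models, so one could still hope to save the conjecture by assuming stability and saturation. Shami and Shelah [ShSh-569] took this up, with two questions:

\medskip\noindent
1) Which superstable theories possess a rigid $\aleph_\epsilon$-saturated model?\\
2) If there is one such model, how many are there in large cardinals?

\medskip
They answered both for countable NDOP theories. There, existence is equivalent to the absence of nontrivial nonorthogonal automorphisms, and one such model yields $2^\lambda$ of them in every $\lambda>2^{\aleph_0}$.

We determine the possible classes of cardinals for countable superstable theories in general. Let $\cont=2^{\aleph_0}$ and
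\[
\Omega=\{\lambda>\aleph_0 : \mu^{\aleph_0}\le\lambda\text{ for all }\mu<\lambda\}.
\]
Under the singular cardinals hypothesis (SCH), $\Omega$ consists of all the cardinals $\ge\cont$. Our main result, Theorem 3, contains the following statement.

\begin{quote}\em
For every $\Sigma^1_2$ class $C$ there is a countable superstable theory $T$ such that, for all $\lambda\in\Omega$ above $2^{\cont^+}$: if $\lambda\in C$ then $T$ has $2^\lambda$ rigid $\aleph_1$-saturated models of power $\lambda$, and if $\lambda\notin C$ then $T$ has no rigid model of power $\lambda$.
\end{quote}

Conversely, only $\Sigma^1_2$ classes can occur. If infinitely many sorts are allowed, $T$ can be $\omega$-stable and the bound $2^{\cont^+}$ drops to $\cont$. No higher degree of saturation restores the conjecture (Theorem 4). As for question 1), we attach to each second order sentence a decidable one-sorted $\omega$-stable theory which has a rigid $\aleph_\epsilon$-saturated model if and only if the sentence is satisfiable (Theorem 5). So the question has no answer which is absolute under forcing. The same applies to the essentially rigid theories of [Sh-702, 3.7, 3.8].

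In section 2 we code an arbitrary structure by dimensions in a model of an $\omega$-stable theory, and turn each counterexample to a $\Pi^1_1$ statement about that structure into an automorphism. Automorphisms form a closed group, so limits of formal sums of partial counterexamples give automorphisms too. The main point is to recover a true counterexample from such a limit. In section 3 we remove all other automorphisms, by attaching further models along the classes of an equivalence relation which is a union of definable relations. Section 4 draws the consequences.

Several ingredients come from earlier work. The plan of expressing $\Pi^1_1$ statements by rigidity is from [Sh-56], and coding relations by dimensions is the standard use of DOP in [Sh-C, Ch.~X]. Affine spaces indexed by finite tuples appear in [HaSh]. The boundedness argument in Lemma 3 goes back to Higman and Stone [HiSt]. Our parity solutions are an infinite analogue of the designs used for Nullstellensatz lower bounds in [BCEIP].

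Theories are one-sorted unless they are said to be many-sorted. The power of a many-sorted model is the sum of the powers of its sorts. Models are counted up to isomorphism. A model is $\aleph_\epsilon$-saturated if it realizes all strong types over its finite subsets; for countable theories this follows from $\aleph_1$-saturation. A class $C$ of infinite cardinals is $\Sigma^1_2$ if there are $r\subseteq\omega$ and a second order sentence $\exists\bar U\forall\bar Z\chi$, with $\chi$ first order, such that $\lambda\in C$ if and only if the sentence holds in $(\lambda,\omega,{<}\res\omega,r)$.

\section{Building an $\omega$-stable theory from a $\Sigma^1_2$ class}

In this section all theories are many-sorted, and we consider only automorphisms which preserve the classes of a given equivalence relation.

\begin{definition}
A \emph{cell theory} is a countable complete $\omega$-stable theory with nonempty sorts, together with an increasing sequence of $\emptyset$-definable binary relations $E_n$ on each sort, whose union $E$ is an equivalence relation in every model. A model is \emph{$E$-rigid} if the identity is its only automorphism which maps every $E$-class onto itself.
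\end{definition}

\begin{theorem}
For every $\Sigma^1_2$ class $C$ there is a cell theory $T_C$, with infinitely many sorts, such that:\\
1) The power of every $E$-rigid model of $T_C$ belongs to $C\cap\Omega$.\\
2) If $\lambda\in C\cap\Omega$ and $\aleph_1\le\kappa<\lambda$, then $T_C$ has $2^\lambda$ $E$-rigid $\kappa$-saturated models of power $\lambda$.\\
3) The $E$-classes of any $E$-rigid model of $T_C$ can be coloured by $0$ and $1$ so that no nontrivial automorphism preserves the colours.
\end{theorem}

\subsection{The base theory}

The theory $T^-$ has sorts $S_n$, $n<\omega$. Put $B_n=S_0\cup\dots\cup S_n$. We assign to each $n\ge1$, recursively, a kind (\emph{fibred} or \emph{linear}) and a set $X_n=B_k^a$ with $k<n$ and $a\ge0$. We do so in such a way that every triple (kind, $k$, $a$) is used infinitely often, and say that $S_n$ is \emph{over} $X_n$. The axioms are:

\medskip\noindent
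(i) $S_0$ contains distinct constants $0,1,2,\dots$, so we regard $\omega$ as a subset of $S_0$.\\
(ii) A fibred sort $S_n$ has a map onto $X_n\times\{0,1\}$, all of whose fibres $P^\varepsilon_n(\bar x)$ are infinite.\\
(iii) A linear sort $S_n$ is an infinite vector space over $\mathbb F_2$, with an injection $\iota:X_n\to S_n$ whose range is linearly independent.

\medskip
A model is \emph{$\kappa$-large} if $S_0$, all the fibres, and all the quotient spaces $S_n/\langle\iota X_n\rangle$ have power at least $\kappa$.

\begin{claim}
$T^-$ is complete and $\omega$-stable. For $\kappa\ge\aleph_1$, its $\kappa$-large models are $\kappa$-saturated.
\end{claim}

\begin{proof}[Proof of Claim 1]
Call a substructure $A$ \emph{closed} if, whenever $\bar x_1,\dots,\bar x_l\in X_n$ are distinct and $\sum\iota\bar x_i\in A$, the tuples $\bar x_i$ are from $A$. Every set $Y$ is contained in a closed set of power at most $|Y|+\aleph_0$. The substructure generated by $\emptyset$ is closed, and is the same in all models.

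Call $b\in S_n\setminus A$ \emph{simple} over $A$ in the following cases: $n=0$; $S_n$ is fibred and $b$ lies over a tuple from $A$; $S_n$ is linear and $b\notin(A\cap S_n)+\langle\iota X_n\rangle$. For $A$ closed and $b$ simple, the substructure generated by $A$ and $b$ is obtained as follows. We add $b$, or the coset $b+(A\cap S_n)$ in the linear case. Then, in each later linear sort $S_m$ in turn, we replace $A\cap S_m$ by
\[
(A\cap S_m)\oplus\langle\iota\bar x:\bar x\text{ is a new tuple}\rangle .
\]
The sum is direct since $A$ is closed. So the result is closed, and its isomorphism type over $A$ depends only on $n$ and, in the fibred case, on the fibre of $b$.

Every element is reached from $A$ by finitely many simple extensions. This follows by induction on $n$: after finitely many elements of $B_{n-1}$ have been added, a given element of $S_n$ is either present or simple. Hence an isomorphism from a closed set of power $<\kappa$ onto a closed subset of a $\kappa$-large model extends to another such isomorphism, with any given element in its domain.

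For each $l$, finitely many translates of the set of sums of at most $l$ members of $\iota X_n$ cannot cover the linear sort $S_n$. Therefore $\aleph_1$-saturated models are $\aleph_1$-large. By back and forth, isomorphisms between closed sets are elementary. This gives completeness and the assertion on saturation. A countable closed set has only countably many finite sequences of simple extensions, up to isomorphism over it, so $T^-$ is $\omega$-stable.
\end{proof}

In a model $\B$ of $T^-$, each fibred sort $S_n$ \emph{codes} the relation
\[
R_n=\{\bar x\in X_n:|P^0_n(\bar x)|\le|P^1_n(\bar x)|\}.
\]
We say that $\B$ has \emph{no ties} if $|P^0_n(\bar x)|\ne|P^1_n(\bar x)|$ for all fibred $S_n$ and all $\bar x$.

\subsection{Solutions modulo 2}

\begin{definition}
A \emph{problem} $\Pi$ consists of countably many unknowns and countably many conditions. An \emph{unknown} is a symbol for a function $B_n^a\to B_n$ or $B_n^a\to\omega$, for some $n$ and $a\ge0$. A \emph{condition} is a sentence $\forall\bar z\,\varphi$, where $\varphi$ is a Boolean combination of formulas $Q(\bar t)$. Here $Q$ is either a relation $\emptyset$-definable in $T^-$ or one of the $R_n$, and the terms $\bar t$ are built from variables, numbers and unknowns. The problem is \emph{plain} if no $R_n$ occurs in it.
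\end{definition}

Each variable ranges over one sort; a variable over $B_n$ is used to abbreviate finitely many conditions.

Fix $\B\models T^-$. A \emph{place} is a pair $(f,\bar x)$ with $f$ an unknown and $\bar x\in\dom f$. An \emph{assignment} is a function on a set of places, with values in the ranges prescribed for the unknowns. It \emph{refutes} $\forall\bar z\,\varphi$ if, for some $\bar z$, it suffices to evaluate all the terms of $\varphi(\bar z)$ and makes $\varphi(\bar z)$ false. A \emph{solution} is an assignment on all places which refutes no condition.

For a finite set $L$ and a function $\rho$ defined on $L$, let $\rho_*L$ be the set of points with an odd number of preimages in $L$. Then $(\rho\rho')_*=\rho_*\rho'_*$. Also $|\rho_*L|\le|L|$, the two numbers have the same parity, and they are equal only if $\rho$ is injective on $L$.

\begin{definition}
A \emph{parity solution} of $\Pi$ attaches to each finite set $u$ of places a finite set $L(u)$ of assignments with domain $u$, such that:\\
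(a) no member of $L(u)$ refutes a condition;\\
(b) $L(u)=(\res u)_*L(v)$ whenever $u\subseteq v$;\\
(c) some $L(u)$ is nonempty.\\
The members of the sets $L(u)$ are called \emph{live}. The parity solution is \emph{normal} if the empty assignment is live; then every $|L(u)|$ is odd.
\end{definition}

A solution $g$ gives the parity solution $L(u)=\{g\res u\}$. We will often use the following consequences of (b).

\medskip\noindent
(P1) A live assignment has a live extension to every larger finite domain.\\
(P2) An assignment which has exactly one live extension to some larger finite domain is live.\\
(P3) If $g_0$ is live, then the finite assignments $g$ for which $g\cup g_0$ is a live assignment form a normal parity solution.

\medskip
For (P3), let $g$ be compatible with $g_0$ and let $v\supseteq\dom g$. The extensions $h$ of $g$ to $v$ with $h\cup g_0$ live correspond bijectively to the live extensions of $g\cup g_0$ to $v\cup\dom g_0$.

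The first lemma lets us treat the coded relations as if they were definable.

\begin{lemma}
For every problem $\Pi$ there is a plain problem $\Pi^*$ such that, in every $\B$:\\
1) If $\Pi$ has a solution, then so does $\Pi^*$.\\
2) If $\B$ has no ties and $\Pi^*$ has a parity solution, then so does $\Pi$.
\end{lemma}

\begin{proof}[Proof of Lemma 1]
For each fibred sort $S_n$ add unknowns $r_n:X_n\to\omega$ and $j_n:B_n\to B_n$. In the conditions of $\Pi$, replace $R_n(\bar t)$ by $r_n(\bar t)=1$. Add the conditions $r_n(\bar x)\in\{0,1\}$, $j_n(j_n(p))=p$, and, for $\varepsilon=0,1$,
\[
r_n(\bar x)=\varepsilon\ \wedge\ p\in P_n^{1-\varepsilon}(\bar x)\ \to\ j_n(p)\in P_n^\varepsilon(\bar x).
\]
For 1), let $r_n$ be the characteristic function of $R_n$. Let $j_n$ be an involution which exchanges each $P_n^{1-r_n(\bar x)}(\bar x)$ with a subset of $P_n^{r_n(\bar x)}(\bar x)$.

For 2), we first show that live assignments give the correct values to the $r_n$. Otherwise some live $g_0$ has $r_n(\bar x)=\varepsilon$, although $P=P_n^{1-\varepsilon}(\bar x)$ has larger power than $Q=P_n^\varepsilon(\bar x)$. Pass to the normal parity solution which (P3) obtains from $g_0$.

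For each $p\in P$ there is $q$ such that $\{j_n(p)=q\}$ is live. Extending this assignment to the place $(r_n,\bar x)$ shows that $q\in Q$. Extending it to $(j_n,q)$ shows that $\{j_n(p)=q,\ j_n(q)=p\}$ is live. Every other extension of $\{j_n(q)=p\}$ to these two places refutes $j_n(j_n(q))=q$, so $\{j_n(q)=p\}$ is live by (P2). For a given $q$ this can hold for only finitely many $p$. As $Q$ is infinite, $|P|\le|Q|$, a contradiction.

Now take a normal parity solution of $\Pi^*$ and restrict it to the sets of places of $\Pi$. If a live assignment refuted a condition of $\Pi$, a live extension to the relevant places of the $r_n$ would refute the translated condition.
\end{proof}

For all $n,k<\omega$ reserve a separate fibred sort over $B_n^2$, and call the relation it codes $e^n_k$. We leave infinitely many fibred sorts over each $B_n^2$ unused. Say that $b\in B_n$ \emph{codes} a sequence $\langle y_k\mid k<\omega\rangle$ from $B_n$ if $e^n_k(b,y_k)$ for all $k$.

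\begin{definition}
$\B$ is \emph{full} if every $e^n_k$ is the graph of a partial function, and for each $n$ every $\omega$-sequence from $B_n$ has a code in $B_n$.
\end{definition}

If $\B$ is full then $|B_n|^{\aleph_0}=|B_n|$ for all $n$, and so $|\B|\in\Omega$.

\begin{lemma}
There is a countable family of problems such that if $\B$ is not full then one of them has a solution, and if $\B$ is full then none of them has a parity solution.
\end{lemma}

\begin{proof}[Proof of Lemma 2]
For each $n,k$ take the problem with unknown constants $b,y,y'\in B_n$ and the condition $e^n_k(b,y)\wedge e^n_k(b,y')\wedge y\ne y'$. It has a solution exactly when $e^n_k$ is not a partial function. It has only three places, so by (P1) a parity solution yields a solution.

Next, for each $n$ take unknown constants $y_k\in B_n$ $(k<\omega)$ and an unknown $d:B_n\to\omega$. The conditions say that for all $b\in B_n$,
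\[
d(b)=l\to\neg e^n_l(b,y_l),\qquad\quad d(b)=l\to e^n_k(b,y_k)\quad(k<l).
\]
A sequence without a code gives a solution.

Suppose that $\B$ is full and $L$ is a parity solution, which we may take to be normal. By (P1) there is a sequence $\langle y_k^*\rangle$ such that $g_k=\{y_i=y_i^*:i<k\}$ is live for every $k$. Let $b$ code it. Given $k$, extend $g_k$ to a live $h$ by adding a value $d(b)=l$. The first condition forces $l\ge k$. By the second condition, and since the $e^n_i$ are functions, $h$ is the only live extension of $\{d(b)=l\}$ to $\dom h$. So $\{d(b)=l\}$ is live by (P2). As $k$ was arbitrary, $L(\{(d,b)\})$ is infinite, a contradiction.
\end{proof}

\begin{lemma}
For every problem $\Pi$ there is a problem $\hat\Pi$ such that, for full $\B$, the following are equivalent:\\
(i) $\Pi$ has a solution.\\
(ii) $\hat\Pi$ has a solution.\\
(iii) $\hat\Pi$ has a parity solution.
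\end{lemma}

\begin{proof}[Proof of Lemma 3]
We may assume that $\Pi$ has infinitely many unknowns $f_0,f_1,\dots$. If $\dom f_i=B_n^a$, add an unknown $\hat f_i:B_n^a\to B_n$. When dealing with $f_i$ we write $e_k$ for $e_k^n$, applied coordinatewise to tuples. The conditions of $\hat\Pi$ are those of $\Pi$ and, for all $i$ and $k$,
\[
\forall b,x\in\dom f_i\ \big[\,e_k(b,x)\to e_k(\hat f_i(b),f_i(x))\,\big].\tag{$*$}
\]
By fullness (i) implies (ii), and (ii) clearly implies (iii). So let $L$ be a normal parity solution of $\hat\Pi$.

Let $W_m$ be the set of all places of $f_0,\dots,f_m$, and let $I_m=\prod_{i\le m}\dom f_i$. For $\bar b\in I_m$ put
\begin{align*}
u(\bar b)&=\{(\hat f_i,b_i):i\le m\},\\
W(\bar b)&=\{(f_i,e_k(b_i)):i\le m,\ k<\omega,\ e_k(b_i)\text{ is defined}\}.
\end{align*}
Preorder $\bigcup_m I_m$ by inclusion of the countable sets $W(\bar b)$. By fullness, every countable subset of $W_m$ is contained in $W(\bar b)$ for some $\bar b\in I_m$. In particular, countable subsets of $I_m$ have upper bounds in $I_m$.

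For a live $h$ with $u(\bar b)\subseteq\dom h$, define $h^{\bar b}$ on $W(\bar b)$ by
\[
h^{\bar b}(f_i,e_k(b_i))=e_k\big(h(\hat f_i,b_i)\big).
\]
By (P1), $h$ has a live extension to any finitely many places of $W(\bar b)$, and by $(*)$ the extension must take the displayed values. Hence $h^{\bar b}$ is a well defined assignment and refutes no condition of $\Pi$. For the same reason $h^{\bar b}$ and $h^{\bar b'}$ agree on their common places, when both are defined.

Let $\Lambda(\bar b)=(h\mapsto h^{\bar b})_*L(v)$, where $v\supseteq u(\bar b)$ is finite. This does not depend on $v$, because $h^{\bar b}$ depends only on $h\res u(\bar b)$. The set $\Lambda(\bar b)$ has odd size. Taking $v=u(\bar b)\cup u(\bar b')$ we get
\[
\Lambda(\bar b)=(\res W(\bar b))_*\Lambda(\bar b')\qquad\text{for }\bar b\le\bar b'.\tag{$**$}
\]
So $|\Lambda(\bar b)|$ is monotone in $\bar b$. It is bounded on $I_m$, since countable subsets have upper bounds. Let it attain its maximum on $I_m$ at $\bar b^m$. Between members of $I_m$ above $\bar b^m$, the restriction maps in $(**)$ are bijections. Gluing along them gives a finite nonempty set $\Lambda_m$ of assignments on $W_m$, whose restrictions to $W(\bar b)$ form $\Lambda(\bar b)$ for every $\bar b\ge\bar b^m$ in $I_m$.

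Every $g\in\Lambda_m$ extends to a member of $\Lambda_{m+1}$. Indeed, given $\bar b\ge\bar b^m$ in $I_m$, apply $(**)$ with some $\bar b'\in I_{m+1}$ above $\bar b$ and $\bar b^{m+1}$. This shows that some member of $\Lambda_{m+1}$ agrees with $g$ on $W(\bar b)$. As $\Lambda_{m+1}$ is finite and $I_m$ is directed, one member does so for all $\bar b$.

Choose $g_0\subseteq g_1\subseteq\cdots$ with $g_m\in\Lambda_m$. A refutation uses only finitely many places, so $\bigcup_m g_m$ is a solution of $\Pi$.
\end{proof}

We now bring in the class $C$, in the usual normal form.

\begin{fact}
There are a finite relational vocabulary $\Sigma$ and a countable set $\Phi$ of universal sentences, in $\Sigma$ and additional function symbols, such that an infinite $\lambda$ is in $C$ if and only if some $\Sigma$-structure of power $\lambda$ has no expansion to a model of $\Phi$.
\end{fact}

To see this, take $\Sigma=\{N,<,\bar U\}$. Let $\Phi$ express that either $(N,<)\not\cong(\omega,<)$, which is a $\Sigma^1_1$ statement, or $\neg\chi$ holds for new predicates $\bar Z$ and $r$. In the second case, countably many axioms prescribe whether the $n$-th element of $N$ is in $r$. Then Skolemize, and replace the new predicates by equations between new functions. We also put in $\Sigma$ one binary symbol which does not occur in $\Phi$.

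For each $Q\in\Sigma$ of arity $a$ and each $n$, reserve an unused fibred sort over $B_n^a$, and call the relation it codes $Q^n$. Define a $\Sigma$-structure $\B^\Sigma$ on the union of all the sorts: $Q(\bar x)$ holds if $Q^n(\bar x)$ holds for the least $n$ with $\bar x\in B_n^a$.

\begin{lemma}
There is a problem $\Pi_\Phi$ which has a solution in $\B$ if and only if $\B^\Sigma$ has an expansion to a model of $\Phi$.
\end{lemma}

\begin{proof}[Proof of Lemma 4]
For each function symbol $f$ of arity $a$ and each $n$, take unknowns $f^n:B_n^a\to B_n$ and $\ell_f^n:B_n^a\to\omega$. Require, for $\bar x\in B_n^a$,
\[
\ell_f^n(\bar x)=\ell_f^{n+1}(\bar x),\qquad\quad \ell_f^n(\bar x)\le n\to f^n(\bar x)=f^{n+1}(\bar x).
\]
Write each sentence of $\Phi$ as a universally quantified implication. Its premise is a conjunction of equations $y=f(\bar x)$, with $y,\bar x$ variables, and its conclusion is a quantifier free $\Sigma$-formula. For each $n$ and each distribution of the variables among $S_0,\dots,S_n$, form a condition as follows. Replace $y=f(\bar x)$ by $\ell^n_f(\bar x)\le n\wedge y=f^n(\bar x)$, and replace each occurrence of $Q\in\Sigma$ by the appropriate $Q^m$.

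An expansion gives a solution: let $\ell_f^n(\bar x)$ be the index of the sort of $f(\bar x)$, and let $f^n(\bar x)$ be $f(\bar x)$ if this lies in $B_n$, and $0$ otherwise. A solution gives an expansion: let $f(\bar x)$ be the eventual value of $f^n(\bar x)$.
\end{proof}

\subsection{Parity solutions as automorphisms}

\begin{proof}[Proof of Theorem 1]
Let $\mathcal P$ consist of the plain problems $\Pi^*$, where $\Pi$ is $\hat\Pi_\Phi$ or one of the problems of Lemma 2. We keep their unknowns disjoint. For every problem in $\mathcal P$, add the following sorts to $T^-$.

\medskip\noindent
a) Let $\bar f=(f_1,\dots,f_k)$, $k\ge0$, be a sequence of its unknowns. Fix $n$ such that their ranges lie in $B_n$, and fix a linear sort $V_{\bar f}$ over $B_n^k$. The sort $A_{\bar f}$ has a map onto the set of tuples $\bar w=(w_1,\dots,w_k)$ in which $w_i$ is a place of $f_i$. The group $V_{\bar f}$ acts regularly on each fibre $A_{\bar w}$. The $E$-classes are these fibres.

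\medskip\noindent
b) Let moreover $\pi:\{1,\dots,l\}\to\{1,\dots,k\}$ be any map, and let $\varphi$ be a condition of the problem. Write $\bar w\pi=(w_{\pi(1)},\dots,w_{\pi(l)})$. The sort $A_{\bar f,\pi,\varphi}$ is a copy of $\bigcup_{\bar w}A_{\bar w}\times A_{\bar w\pi}$, with its two projections. Let $H_{\bar w,\pi,\varphi}\le V_{\bar f}\times V_{\bar f\pi}$ be generated by the pairs
\[
(\iota\bar y,\ \iota(\bar y\pi)),\quad\text{where }\bar w\mapsto\bar y\text{ is an assignment not refuting }\varphi .
\]
The $E$-classes are the orbits of $H_{\bar w,\pi,\varphi}$ on $A_{\bar w}\times A_{\bar w\pi}$.

\medskip
On the sorts of $T^-$ let $E$ be equality. Finally, for each sort $S$ introduced so far add the sort $S\times S$, with its projections and the relation $E\times E$. This describes $T_C$.

Each model of $T_C$ is isomorphic to a structure interpreted, in a fixed way, in its $T^-$-part $\B$: choose an origin in every $A_{\bar w}$. Hence $T_C$ is complete and $\omega$-stable. The model has the same power as $\B$, and is $\kappa$-saturated if $\B$ is. Since the problems are plain, refuting $\varphi$ is a first order property of $\bar w,\bar y$. In b), let $E_m$ allow sums of at most $m$ generators in which the $\omega$-valued unknowns have values below $m$. These relations are definable and have union $E$. So $T_C$ is a cell theory.

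\medskip\noindent
\emph{A model of $T_C$ is $E$-rigid if and only if no problem in $\mathcal P$ has a parity solution in $\B$.}

\medskip
Indeed, an automorphism which preserves every $E$-class fixes $\B$ pointwise. It translates each $A_{\bar w}$ by a vector $s(\bar w)$, and is determined by these vectors. Conversely, any choice of vectors gives an automorphism, which preserves every $E$-class exactly when
\[
(s(\bar w),s(\bar w\pi))\in H_{\bar w,\pi,\varphi}\qquad\text{for all }\bar w,\pi,\varphi .
\]
The range of $\iota$ is independent, so this says the following. Each $s(\bar w)$ is $\sum_{\bar y\in Y(\bar w)}\iota\bar y$ for a unique finite set $Y(\bar w)$. For $\bar y\in Y(\bar w)$, the map $\bar w\mapsto\bar y$ is an assignment which refutes no condition. Finally, $Y(\bar w\pi)=(\bar y\mapsto\bar y\pi)_*Y(\bar w)$. Any two enumerations of a finite set $u$ of places, even with repetitions, are obtained from each other by maps $\pi$, so they give the same set $L(u)$ of assignments. Thus the permitted choices of vectors correspond to families, one for each problem, which satisfy (a) and (b) of Definition 3. The automorphism is nontrivial exactly when one of them satisfies (c).

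\medskip
1) In an $E$-rigid model no problem in $\mathcal P$ has a solution. By Lemmas 1 and 2, $\B$ is full, so $|\B|\in\Omega$. By Lemmas 1, 3 and 4, $\B^\Sigma$ has no expansion to a model of $\Phi$, so $|\B|\in C$.

2) There are cardinals $\kappa<\lambda_0\le\lambda_1\le\cdots$ with supremum $\lambda$ and $\lambda_n^{\aleph_0}=\lambda_n$. If $\operatorname{cf}\lambda>\aleph_0$ take $\lambda_n=\lambda$. Otherwise take $\lambda_n=\mu_n^{\aleph_0}$, for an increasing cofinal sequence of cardinals $\mu_n>\kappa$.

Fix disjoint sets $S_n$ of power $\lambda_n$. Choose relations $e_k^n$ from bijections $B_n\to B_n^{\,\omega}$. On $\bigcup_nS_n$ choose a $\Sigma$-structure with no expansion to a model of $\Phi$, and let the $Q^n$ be the restrictions of its relations. Choose the remaining $R_n$ arbitrarily.

Now make these sets into a model $\B$ of $T^-$ which codes the chosen relations. In each pair of fibres of $S_n$, give one the power $\kappa$ and the other the power $\lambda_n$, as $R_n$ dictates. In a linear sort let $\langle\iota X_n\rangle$ have codimension $\lambda_n$. Then $\B$ is $\kappa$-large and full, and has no ties. By Lemmas 1--4, no problem in $\mathcal P$ has a parity solution. The corresponding model of $T_C$ is therefore $E$-rigid, and it is $\kappa$-saturated by Claim 1. Its isomorphism type determines that of $\B^\Sigma$, so varying the spare binary relation gives $2^\lambda$ models.

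3) For each sort $S$ whose square was added, well order $S/E$. Give the class $(e,e')$ of $S\times S$ the colour $1$ if $e<e'$, and give all other classes the colour $0$. An automorphism which preserves the colours preserves these well orderings. So it maps every $E$-class onto itself, and is the identity.
\end{proof}

\begin{remark}
If the power of a model of $T_C$ is not in $C\cap\Omega$, then by the proof of 1) some problem in $\mathcal P$ has a solution. All the vectors $s(\bar w)$ obtained from a solution are nonzero, so the resulting automorphism moves points in infinitely many sorts. Note also that when $r=\emptyset$, the axioms of $T_C$ and the formulas $E_n$ are obtained effectively from $\chi$.
\end{remark}

\section{The existence of rigid $\kappa$-saturated models}

In this section $T_0$ and $T_1$ are cell theories, and $T_0$ has infinitely many sorts. After Morleyization, they have disjoint relational languages and eliminate quantifiers. We attach a model of $T_1$ to every point of a model of $T_0$, identify the models attached to $E$-equivalent points, and iterate.

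\begin{definition}
A \emph{tower} is a set $M$ with a distinguished point $o$ and the following structure.

(a) A partial function $x\mapsto x^-$, the \emph{parent}, which has no cycles and is undefined at $o$. Its iterates $x^{(k)}$, $k\ge0$, are the \emph{ancestors} of $x$. We write $M_x$ for the set of points with ancestor $x$. Two points are in the same \emph{component} if they have a common ancestor.

(b) For each $x$, a structure on the \emph{cell} $K_x=\{y:y^-=x\}$. It is a model of $T_0$ if $x=o$, and of $T_1$ otherwise.

(c) For $E$-equivalent points $x,y$ of the same cell, a bijection $\tau_{xy}:M_x\to M_y$, called a \emph{transport}. It takes $x$ to $y$. For each $z\in M_x$ it maps $K_z$ isomorphically onto $K_{\tau_{xy}z}$, and carries the transports between points of $K_z$ to the transports between their images. We require $\tau_{yz}\tau_{xy}=\tau_{xz}$.
\end{definition}

We regard a tower as a one-sorted structure. Its language has the constant $o$ and the symbols of $T_0$ and $T_1$, which are interpreted inside the cells. For each of their sorts it has a unary predicate, and a symbol for the graph of the parent function on that predicate. So the points without a parent are those of no sort. For each $n$ and each sequence of sorts $s_0,\dots,s_k$ it has a binary relation, which holds of $(z,z')$ if:
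\begin{quote}
$z^{(i)}$ and $z'^{(i)}$ have sort $s_i$ for $i\le k$; the points $x=z^{(k)}$ and $y=z'^{(k)}$ lie in the same cell and satisfy $E_n$; and $\tau_{xy}(z)=z'$.
\end{quote}
Each requirement of Definition 5 is first order once the sorts and the indices $n$ involved are fixed. So is the agreement of these relations for different $n$. Thus the towers are the models of a countable theory $T(T_0,T_1)$.

A tower with only one component can also be regarded as a many-sorted structure: the sort of a point is the finite sequence of the sorts of its ancestors. These structures are the models of a countable many-sorted theory $T'(T_0,T_1)$.

\begin{theorem}
Let $C,D$ be $\Sigma^1_2$ classes, $T=T(T_C,T_D)$ and $T'=T'(T_C,T_D)$.\\
1) $T$ is complete and superstable, and $T'$ is complete and $\omega$-stable.\\
2) In a rigid model of $T$ or $T'$, $|K_o|\in C\cap\Omega$, and $|K_x|\in D\cap\Omega$ for all $x\ne o$.\\
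3) If $\lambda\in C\cap\Omega$, $\mu\in D\cap\Omega$ and $\aleph_1\le\kappa<\mu\le\lambda$, then each of $T$, $T'$ has $2^\lambda$ rigid $\kappa$-saturated models of power $\lambda$.
\end{theorem}

For the proof we introduce coordinates in a tower.

\begin{notations}
1) A subset $A$ of a tower is \emph{closed} if it contains $o$, is closed under parents, and is closed under $\tau_{xy}$ for $x,y\in A$. Every set $Y$ lies in a closed set of power at most $|Y|+\aleph_0$.

2) A \emph{skeleton} of a closed set $A$ is a maximal $F\subseteq A$ which is closed under parents and contains no two distinct $E$-equivalent points of one cell. Every subset with these two properties extends to a skeleton. By maximality, $F$ contains an ancestor of every point of $A$. For $t\in F$, it contains exactly one point of each $E$-class which meets $K_t\cap A$.

3) $F^+=F\cup\bigcup_{t\in F}(K_t\cap A)$. For $a\in F^+$, $[a]$ is the point of $F$ in the class of $a$. If $a$ has no parent, then $[a]=a$ and $\tau_{aa}$ means the identity.

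4) $\hat F$ is the set of sequences $\bar a=(a_0,a_1,\dots)$ from $F^+$, with $[a_{i+1}]=a_i^-$, which either end at a point without a parent, or are infinite and have almost all entries in $F$. The parent of a sequence of length $>1$ is obtained by deleting $a_0$. The cell of $\bar a$ consists of the sequences $a^\frown\bar a$ with $a\in K_{[a_0]}\cap A$, and its structure is copied from $K_{[a_0]}$. The transport from $a^\frown\bar a$ to $b^\frown\bar a$ replaces that entry $a$ by $b$.
\end{notations}

The definition of $\hat F$ uses only $F$, the parent function on $F^+$, and the cells of the points of $F$. So we may also start from any such data, with $K_o\models T_0$, with $K_t\models T_1$ for the other $t\in F$, and with $F$ containing one point of each class of these cells. Then $\hat F$ is a tower, because transports at different entries commute. We identify $t\in F$ with $(t,t^-,\dots)$.

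\begin{lemma}
If $F$ is a skeleton of $A$, then
\[
e(\bar a)=\cdots\tau_{[a_2]a_2}\,\tau_{[a_1]a_1}(a_0)
\]
defines an isomorphism from $\hat F$ onto $A$.
\end{lemma}

\begin{proof}[Proof of Lemma 5]
Let $\theta_{\bar a}=\cdots\tau_{[a_1]a_1}\tau_{[a_0]a_0}$; almost all the factors are identities. This maps $M_{[a_0]}$ onto $M_{e(\bar a)}$. It preserves cells, transports, and membership in $A$ in both directions. We have $e(a^\frown\bar a)=\theta_{\bar a}(a)$. Hence $e$ commutes with parents, and maps the cell of $\bar a$ isomorphically onto $K_{e(\bar a)}\cap A$.

Also, $e$ maps the sequences with all entries in $F$ bijectively onto $F$. Every point on either side has an ancestor in the respective set. Descending from these ancestors, we see that $e$ is a bijection. Finally, for $E$-equivalent $a,b\in K_{[a_0]}\cap A$,
\[
\tau_{e(a^\frown\bar a)\,e(b^\frown\bar a)}\ \theta_{a^\frown\bar a}=\theta_{\bar a}\,\tau_{ab}\,\tau_{[a]a}=\theta_{b^\frown\bar a},
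\]
so $e$ preserves transports.
\end{proof}

\begin{conclusion}
An automorphism of a cell $K_t$ which preserves every $E$-class extends to an automorphism of the tower. So all the cells of a rigid tower are $E$-rigid.
\end{conclusion}

Indeed, take a skeleton $F$ of the tower which contains $t$. In each sequence of $\hat F$, apply the given automorphism to the entry lying in $K_t$, if there is one. This preserves parents, cells and transports.

\medskip
The \emph{history} of a point $z\notin M_o$ is the sequence of the types of $z^{(k)}$ in $K_{z^{(k+1)}}$, for those $k$ for which $z^{(k+1)}$ is defined. More generally, we call any finite (possibly empty) or infinite sequence of complete $1$-types of $T_1$ a history.

\begin{lemma}
Let $h:A\to A'$ be an isomorphism between closed subsets of towers $M,M'$, and let $z\in M\setminus A$, $z'\in M'\setminus A'$. Assume one of the following:\\
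($\alpha$) $z^-\in A$, $z'^-=h(z^-)$, and $h\res(K_{z^-}\cap A)\cup\{(z,z')\}$ is an elementary map between the two cells.\\
($\beta$) $z$ has no ancestor in $A$, $z'$ has no ancestor in $A'$, and they have the same history.\\
Then $h$ extends to an isomorphism between closed sets of power at most $|A|+\aleph_0$ which takes $z$ to $z'$.
\end{lemma}

\begin{proof}[Proof of Lemma 6]
In case ($\beta$), map $z^{(k)}$ to $z'^{(k)}$ for every $k$. The enlarged sets are closed.

In case ($\alpha$), take a skeleton $F$ of $A$ containing $z^-$. If $z$ is $E$-equivalent to no point of $K_{z^-}\cap A$, extend $F\cup\{z\}$ to a skeleton of $M$. Otherwise extend $F$. Do the same in $M'$ with $h[F]$ and $z'$; the same case occurs there. In the coordinates of Lemma 5, the sequences with all entries in $F^+\cup\{z\}$ form a closed set which contains $A$ and $z$. Applying $h\cup\{(z,z')\}$ to each entry maps this set isomorphically onto the corresponding closed subset of $M'$. By the formula for $e$, this map extends $h$.
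\end{proof}

\begin{lemma}
1) $T(T_0,T_1)$ is complete and superstable. It is $\omega$-stable if $T_1$ has only one complete $1$-type. Isomorphisms between closed sets are elementary.\\
2) Let $\kappa\ge\aleph_1$. A tower is $\kappa$-saturated if all its cells are $\kappa$-saturated and every history occurs in at least $\kappa$ components.\\
3) $T'(T_0,T_1)$ is complete and $\omega$-stable. For $\kappa\ge\aleph_1$, a model of it is $\kappa$-saturated if all its cells are.
\end{lemma}

\begin{proof}[Proof of Lemma 7]
Any point is reached from a closed set by one step of the form ($\beta$), or by finitely many steps of the form ($\alpha$).

Let $M$ be an $\aleph_1$-saturated tower. Its cells are $\aleph_1$-saturated. We claim that for countable $A\subseteq M$, every history is the history of some $z$ with no ancestor in $A$. A finite part of this requirement concerns $z^{(0)},\dots,z^{(m)}$ for some $m$, which we take to be the length of the history if that is finite. It asks that each $z^{(k)}$, $k<m$, satisfy a consistent formula of $T_1$, that $z^{(m)}$ avoid finitely many sorts, and that all of them avoid finitely many given points. As $T_0$ has infinitely many sorts, there is a point of $K_o$, of an unmentioned sort, which is not an ancestor of any of the given points. Take it as $z^{(m)}$ and descend.

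By Lemma 6, the isomorphisms between countable closed subsets of two $\aleph_1$-saturated towers now form a back and forth system. It is nonempty, because $\{o\}$ is closed. So the theory is complete, and isomorphisms between closed sets are elementary.

Let $M$ be as in 2), let $A\subseteq M$ be closed of power $<\kappa$, and let $z$ lie in an elementary extension. Lemma 6 extends the identity of $A$ to an isomorphism from a closed set containing $z$ onto a closed subset of $M$. So $tp(z/A)$ is realized in $M$.

Next we count types over closed sets $A$ of power at most $\lambda$, where $\lambda$ is infinite. By ($\alpha$) and the $\omega$-stability of the cells, the points with parent in $A$ have at most $\lambda$ types over $A$. By induction on $k$, the same holds for the points with $z^{(k)}\in A$: fix a realization of each possible type of $z^{(k-1)}$, and apply the induction hypothesis to a closed set of power at most $\lambda$ containing it and $A$. By ($\beta$), the type of any remaining point is determined by its history. There are at most $\cont$ histories, and only countably many if $T_1$ has one $1$-type. This proves 1).

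The proof of 3) is the same, except that only steps ($\alpha$) occur.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Part 1) follows from Lemma 7, and part 2) from Conclusion 1 and Theorem 1.

For 3), use Theorem 1 to choose an $E$-rigid $\kappa$-saturated model $N$ of $T_C$ of power $\lambda$. Choose also pairwise nonisomorphic $E$-rigid $\kappa$-saturated models $N_\xi$, $\xi<\mu$, of $T_D$ of power $\mu$. As $\mu\ge\cont$, we can list the histories as $\eta_\xi$, $2\le\xi<\mu$, each of them $\mu$ times. We build a skeleton $F$ in $\omega$ rounds.

Start with $o$, whose cell is $N$, and with a chain $t_0^\xi,\ t_1^\xi=(t_0^\xi)^-,\dots$ for each $\xi\ge2$. The cell of $t_0^\xi$ is a copy of $N_\xi$. The cell of $t^\xi_{k+1}$ is a copy of $N_0$, in which $t_k^\xi$ realizes the $k$-th type of $\eta_\xi$. If $\eta_\xi$ has finite length $m$, the chain ends at $t_m^\xi$, which has no parent.

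In each round, colour the classes of every newly placed cell as in Theorem 1(3). If the cell contains a point $t_k^\xi$, arrange that its class has colour $0$, by exchanging the colours if necessary. From every class not yet represented choose a point for $F$. Give it a copy of $N_\varepsilon$ as its cell, where $\varepsilon$ is the colour of the class.

The tower $M=\hat F$ has power $\lambda$ and is $\kappa$-saturated by Lemma 7. Each of its cells is a copy of a coloured cell, and a point $y$ of it has colour $1$ exactly when $K_y\cong N_1$. Let $\sigma$ be an automorphism of $M$. If $\sigma$ fixes $x$, then it preserves the colours in $K_x$, so it fixes $K_x$ pointwise. By induction it fixes $M_x$ pointwise. This applies to $x=o$.

Now let $\xi\ge2$. The points whose cell is isomorphic to $N_\xi$ are the sequences $\bar a$ with $[a_0]=t_0^\xi$. Such a sequence has $[a_k]=t_k^\xi$ for all $k$. So its $k$-th ancestor is $t_k^\xi$ for all large $k$, or for the last $k$ if the chain is finite. Applying this to $\sigma(t_0^\xi)$, we see that $\sigma$ fixes these points $t_k^\xi$. Every point of the component has one of them as an ancestor. Hence $\sigma$ is the identity.

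There are $2^\lambda$ choices for $N=K_o$, and they give nonisomorphic towers. For $T'$, omit the chains.
\end{proof}

\section{A characterization of the rigid spectra of countable superstable theories}

In this section we apply Theorem 2, first with $D$ a single cardinal and then with $D=C$. After that we turn to the question of existence.

\begin{theorem}
1) For a countable theory, the class of infinite cardinals in which it has a rigid $\aleph_\epsilon$-saturated model is $\Sigma^1_2$. The same holds for rigid models and for rigid $\aleph_1$-saturated models, and for many-sorted theories.\\
2) Let $C$ be $\Sigma^1_2$. There is a countable complete superstable $T$ such that, for every $\lambda\in\Omega$ with $\lambda>2^{\cont^+}$, the following are equivalent:

(i) $\lambda\in C$.

(ii) $T$ has a rigid model of power $\lambda$.

(iii) $T$ has a rigid $\aleph_\epsilon$-saturated model of power $\lambda$.

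(iv) $T$ has $2^\lambda$ rigid $\aleph_1$-saturated models of power $\lambda$.

\noindent
3) For the same $C$ there is a countable complete many-sorted $\omega$-stable theory for which (i)--(iv) are equivalent for every $\lambda\in\Omega$ with $\lambda>\cont$.
\end{theorem}

\begin{proof}[Proof of Theorem 3]
1) Let $r$ code the theory. Quantify existentially over a coding of the finite sequences from $\lambda$, and over the satisfaction relation of a model with universe $\lambda$. Given $\omega$ and $r$, the correctness of these objects is first order. Rigidity is $\Pi^1_1$. So is $\aleph_1$-saturation, which says that every countable finitely satisfiable set of formulas with parameters is realized. For $\aleph_\epsilon$-saturation, restrict this to sets of classes of finite equivalence relations definable over one finite tuple.

2) The class of cardinals above $\cont$ is $\Sigma^1_2$: some set $X$ indexes all the subsets of $\omega$ without repetition, and there is no injection of the universe into $X$. To define $D=\{\cont^+\}$, ask also for a linear order of the universe, with injections of all the segments $\{y:y<x\}$ into $X$. Note that $\cont^+\in\Omega$.

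Let $T=T(T_C,T_D)$. By Theorem 2(3), (i) implies (iv). Clearly (iv) implies (iii), and (iii) implies (ii).

Assume (ii), and let $M$ be rigid of power $\lambda$. By Theorem 2(2), $|K_o|\in C$ and all other cells have power $\cont^+$. So $|M_o|=|K_o|+\cont^+$, and every other component has power $\cont^+$. No two components are isomorphic, since they could then be exchanged. Hence there are at most $2^{\cont^+}$ of them, and
\[
|K_o|\le\lambda\le|K_o|+2^{\cont^+}.
\]
Therefore $\lambda=|K_o|\in C$.

3) Remove from $C$ the cardinals $\le\cont$, and take $T'(T_C,T_D)$. A rigid model has power $|K_o|+\cont^+=|K_o|\in C$. The other implications are as in 2).
\end{proof}

Since $2^{\cont^+}\le\beth_3$, we obtain:

\begin{conclusion}
Assume SCH. A class of cardinals above $\beth_3$ is $\Sigma^1_2$ if and only if, for some countable superstable $T$, it consists of those $\lambda>\beth_3$ in which $T$ has a rigid $\aleph_\epsilon$-saturated model.
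\end{conclusion}

The next theorem treats all degrees of saturation with a single theory.

\begin{theorem}
Let $C\subseteq\Omega$ be $\Sigma^1_2$. There are a countable complete superstable $T$ and a countable complete many-sorted $\omega$-stable $T'$ such that:\\
1) If $\lambda\in C$ and $\aleph_1\le\kappa<\lambda$, both have $2^\lambda$ rigid $\kappa$-saturated models of power $\lambda$.\\
2) If $T$ has a rigid model of power $\lambda$, then $\lambda\le2^\nu$, where $\nu=\sup\{\mu\in C:\mu\le\lambda\}$.\\
3) If $T'$ has a rigid model of power $\lambda$, then $\lambda\in C$ or $\lambda$ is a singular limit of members of $C$.
\end{theorem}

\begin{proof}[Proof of Theorem 4]
Apply Theorem 2 with $D=C$. Taking $\mu=\lambda$ gives 1). In a rigid model of power $\lambda$ all cells have power at most $\nu$, and so do all components. The components are pairwise nonisomorphic, which gives 2).

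In 3) there is only one component, so $\lambda=\nu$. If $\lambda\notin C$, then all cells have power $<\lambda$. If $\lambda$ were also regular, each of the $\omega$ levels of $M_o$ would have power $<\lambda$. This is impossible, as $\lambda$ is uncountable.
\end{proof}

Following [Sh-702, Definition 3.8], a theory is \emph{essentially rigid} if it has a model all of whose automorphisms are definable with parameters.

\begin{theorem}
From a second order sentence $\psi$ one can effectively obtain a complete decidable $\omega$-stable theory $T$ for which the following are equivalent:\\
(i) $\psi$ has a model.\\
(ii) For every $\kappa$, $T$ has a rigid $\kappa$-saturated model.\\
(iii) $T$ has a rigid $\aleph_\epsilon$-saturated model.\\
(iv) $T$ is essentially rigid.
\end{theorem}

\begin{proof}[Proof of Theorem 5]
Let $C$ be the class of infinite $\lambda$ such that $\psi$ has a model of some power $\nu$ with $2^\nu\le\lambda$. This class is $\Sigma^1_2$ with $r=\emptyset$. Namely, quantify existentially over a structure on a subset $X$, and over indexed families of relations on $X$ of the arities used in $\psi$. That every such relation has an index is $\Pi^1_1$, and $\psi$ then becomes first order.

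Let $T_1$ be the theory of an infinite set, with equality as $E$, and let $T=T(T_C,T_1)$. By Lemma 7, $T$ is complete and $\omega$-stable. It is recursively axiomatized by Remark 1, hence decidable.

Assume (i), and let $\kappa\ge\aleph_1$. Then $C$ contains all large cardinals, so $T_C$ has an $E$-rigid $\kappa$-saturated model $N$. Build a skeleton $F$ in $\omega$ rounds as in Theorem 2, with $K_o=N$ and with $\kappa$ chains for each history. This time use no colours, but give the points of $F\setminus\{o\}$ cells of pairwise distinct powers $\ge\kappa$. By Lemma 7, $\hat F$ is $\kappa$-saturated. Every automorphism preserves the function $\bar a\mapsto[a_0]$. So it fixes all the points outside the component of $o$. Also, if it fixes $x$, then it preserves every $E$-class of $K_x$, and hence fixes $K_x$ pointwise. Thus $\hat F$ is rigid, and (ii) holds.

Clearly (ii) implies (iii), and (iii) implies (iv). Suppose that (i) fails, so that $C$ is empty, and let $M\models T$. By Remark 1 and Conclusion 1, $M$ has an automorphism $\sigma$ which moves points of infinitely many sorts. Suppose that $\sigma$ is definable over a countable closed set $A$. By compactness, in an $\aleph_1$-saturated elementary extension its definition takes some $z\notin A$ to some $z'\notin A\cup\{z\}$, where neither point has a sort. The set $A\cup\{z\}$ is closed. By Lemmas 6 and 7, the infinitely many points of no sort outside it all have the same type over it. So $z'$ is not definable over $A\cup\{z\}$, a contradiction. Hence (iv) fails.
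\end{proof}

\begin{remark}
Two points remain open. We do not know whether SCH can be omitted from Conclusion 2, or whether the one-sorted theory of Theorem 3(2) can be made $\omega$-stable.
\end{remark}

\begin{example}
1) Take $C=\{\cont^+\}$ in Theorem 4. Then $T$ has rigid $\aleph_1$-saturated models of power $\cont^+$, and no rigid model of power above $2^{\cont^+}$. The $\omega$-stable theory $T'$ has rigid models in exactly one cardinal.

2) The strongly inaccessible cardinals form a $\Sigma^1_2$ class. So under SCH there is a countable superstable theory which has a rigid $\aleph_\epsilon$-saturated model of power $\lambda>\beth_3$ if and only if $\lambda$ is strongly inaccessible.

3) Take $C=\{\beth_{\delta+1}:\delta\text{ a limit ordinal}\}$ in Theorem 4. Then $T$ has rigid $\kappa$-saturated models for every $\kappa$, but has no rigid model in any of the cardinals $\beth_{\delta+3}$ with $\delta$ a limit ordinal.

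4) By Theorem 5 there is a decidable $\omega$-stable theory which has a rigid $\aleph_\epsilon$-saturated model if and only if the continuum hypothesis holds. Another such theory has one if and only if there is a measurable cardinal.
\end{example}

\begin{thebibliography}{ShSh-569}

\bibitem[BCEIP]{BCEIP} P. Beame, S. Cook, J. Edmonds, R. Impagliazzo and T. Pitassi, The relative complexity of NP search problems, \emph{J. Comput. System Sci.} 57 (1998), 3--19.

\bibitem[HaSh]{HaSh} B. Hart and S. Shelah, Categoricity over $P$ for first order $T$ or categoricity for $\varphi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$, \emph{Israel J. Math.} 70 (1990), 219--235.

\bibitem[HiSt]{HiSt} G. Higman and A. H. Stone, On inverse systems with trivial limits, \emph{J. London Math. Soc.} 29 (1954), 233--236.

\bibitem[Sh-56]{Sh56} S. Shelah, Refuting Ehrenfeucht conjecture on rigid models, \emph{Israel J. Math.} 25 (1976), 273--286.

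\bibitem[Sh-702]{Sh702} S. Shelah, On what I do not understand (and have something to say), model theory, arXiv:math/9910158.

\bibitem[Sh-C]{ShC} S. Shelah, \emph{Classification Theory and the Number of Nonisomorphic Models}, second edition, North-Holland, 1990.

\bibitem[ShSh-569]{ShSh} Z. Shami and S. Shelah, Rigid $\aleph_\epsilon$-saturated models of superstable theories, arXiv:math/9908158.

\end{thebibliography}

\end{document}
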